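\documentclass[twocolumn,twoside]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\I}{\mathrm{j}}
\newcommand{\bydef}{\overset{\text{def}}{=}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\mA}{\bm{A}}
\newcommand{\mV}{\bm{V}}
\newcommand{\mY}{\bm{Y}}
\newcommand{\mZ}{\bm{Z}}
\newcommand{\mDelta}{\bm{\Delta}}
\newcommand{\vc}{\bm{c}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Sparse Sampling on the Sphere:\\
A Short Proof and the Optimal Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the sampling theorem of Dokmani\'c and Lu, by
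which $K$ spikes on the sphere, observed through a kernel of bandwidth
$L \ge K+\sqrt{K}$, are determined by $L^2$ random samples. The proof
rests on the fact that a line meets the sphere in at most two points. It
covers all spike locations and all complex weights, and it needs only
$L \ge K+1$, which is optimal.

A second short argument reconstructs the spikes at the same bandwidth. In
stereographic coordinates they are the roots of one polynomial, whose
coefficients span the nullspace of a $(K+1)\times(K+1)$ matrix computed
linearly from the samples.
\end{abstract}

\begin{IEEEkeywords}
Sphere, sparse sampling, finite rate of innovation, annihilating filter,
spherical harmonics, stereographic projection
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{D}{irections} in space are points of a sphere. A few distant
sources, heard by a microphone array or seen by a telescope, therefore
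form a spherical signal made of a few spikes. The instrument blurs this
signal and records finitely many values of the result. From these values
one wants the positions and the strengths of the sources.

Dokmani\'c and Lu \cite[Theorem 1]{DL} state that $K$ spikes with complex
weights are almost surely characterized by $L^2$ uniformly random samples,
as long as the blurring kernel has bandwidth $L \ge K+\sqrt{K}$. In this
paper, we prove their theorem by an elementary argument, and the hypothesis
weakens along the way to $L \ge K+1$.

\subsection{Prior Art}

The problem belongs to finite-rate-of-innovation (FRI) sampling, in which
Vetterli, Marziliano and Blu \cite{VMB} recover spikes on the line with
Prony's annihilating filter. Deslauriers-Gauthier and Marziliano \cite{DGM}
carried the method to the sphere, with $L \ge 2K$.

The closest work is \cite{DL}. There, the colatitudes are found first, from
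a stack of Hankel blocks that has $(L-K)^2$ rows and must have rank $K$.
This count is the origin of the term $\sqrt{K}$. Sattar, Khalid and Kennedy
\cite{SKK} annihilate the same data in the other direction, and report the
bandwidth $K+\sqrt{K+1/4}-1/2$.

Other approaches use heavier tools. Bendory, Dekel and Feuer \cite{BDF}
minimize total variation, assuming that the spikes are separated or that
the weights are nonnegative. Kunis, M\"oller and von der Ohe \cite{KMO} use
Gr\"obner bases to obtain the spikes as the common zeros of multivariate
polynomials, under an interpolation condition which they deduce from
separation.

Our ingredients are classical. Isolating a point by covering the others
with hyperplanes is a standard device of projective geometry
\cite[Lecture 1]{Harris}. We do not claim the resulting interpolation fact,
Lemma~\ref{lem:planes}, as new; see Ron and Sun \cite{RS} for polynomial
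interpolation at arbitrary points of a sphere. The random sampling step is
the one used in \cite{DL}, where the proof is referred to Bass and
Gr\"ochenig \cite{BG}; we prove it by the familiar normalization of a
Slater determinant. The half-angle monomials of Section~\ref{sub:rec} are,
up to constants, the components of spin coherent states \cite{ACGT}, and
locating point masses from a null vector of a matrix of complex moments is
well known in the plane \cite{CF,Luecking}. Our contribution is to apply
these tools to the theorem of \cite{DL}. We are not aware of an earlier
proof of it along these lines, or of an earlier statement of
Algorithm~\ref{alg:rec}.

\subsection{Outline and Main Contributions}

Section~\ref{sec:prelim} fixes the notation and the sampling model. The
theorem is stated in Section~\ref{sec:main}, and its proof occupies
Sections~\ref{sub:moments} and~\ref{sub:planes}. The proof in \cite{DL}
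also yields an algorithm, so we supply one in Section~\ref{sub:rec}. In
Section~\ref{sub:eff} we show that $K+1$ cannot be lowered, and we compare
the proofs. Section~\ref{sec:app} notes two consequences, and
Section~\ref{sec:concl} concludes.

\section{Spherical Harmonics and Problem Formulation}
\label{sec:prelim}

\subsection{Harmonics and Polynomials}
\label{sub:poly}

We write a point of the unit sphere $\Sph\subset\R^3$ as
\[
  \xi=(x,y,z)=(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta),
\]
with $0\le\theta\le\pi$, and we let $\I$ be the imaginary unit. The
spherical harmonics $Y_\ell^m$, $|m|\le\ell$, are orthonormal for the
surface measure. By their definition, they have the form
\begin{equation}
  \label{eq:Y}
  Y_\ell^m(\xi)=Q_\ell^m(z)\,(x\pm\I y)^{|m|},
\end{equation}
where the sign is that of $m$, and $Q_\ell^m$ is a real polynomial of
degree exactly $\ell-|m|$. A function has \emph{bandwidth} $L$ if it is a
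linear combination of the $L^2$ harmonics with $\ell<L$.

We use the textbook fact that \emph{on $\Sph$, every polynomial in $x,y,z$
of degree less than $L$ has bandwidth $L$}. Indeed, express it in
$x+\I y$, $x-\I y$ and $z$, and replace each product $(x+\I y)(x-\I y)$ by
$1-z^2$. This leaves terms $z^r(x\pm\I y)^s$ with $r+s<L$, and by
\eqref{eq:Y} such a term is a combination of
$Y_s^{\pm s},\ldots,Y_{s+r}^{\pm s}$.

\subsection{Problem Formulation}

The signal is a sum of $K\ge1$ Diracs,
\begin{equation}
  \label{eq:model}
  f=\sum_{k=1}^K\alpha_k\,\delta_{\xi_k},
  \qquad
  \wh f_\ell^m=\sum_{k=1}^K\alpha_k\overline{Y_\ell^m(\xi_k)},
\end{equation}
with distinct locations $\xi_k\in\Sph$ and nonzero weights
$\alpha_k\in\C$. As in \cite{DL}, a \emph{sampling kernel} of bandwidth $L$
is a function $h$ of that bandwidth whose response does not vanish in the
band; all we need is that $\wh h_\ell^0\ne0$ for $\ell<L$. Spherical
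convolution with $h$ is a multiplication in the spectrum
\cite[Theorem 1]{DH}. In the normalization of \cite{DL},
\begin{equation}
  \label{eq:conv}
  f\ast h=\sum_{\ell<L}\sum_{|m|\le\ell}
  \sqrt{\frac{4\pi}{2\ell+1}}\;\wh h_\ell^0\,\wh f_\ell^m\,Y_\ell^m .
\end{equation}
We say that a set of samples of $f\ast h$ \emph{characterizes} $f$ if no
other sum of at most $K$ Diracs produces the same samples.

\section{Sampling Diracs on the Sphere}
\label{sec:main}

Since $K+\sqrt K\ge K+1$, the following statement contains
\cite[Theorem 1]{DL}.

\begin{thm}
\label{thm:main}
Let $h$ be a sampling kernel of bandwidth $L\ge K+1$, and draw
$\psi_1,\ldots,\psi_{L^2}$ independently and uniformly from $\Sph$. With
probability one, every sum $f$ of $K$ Diracs with complex weights is
characterized by the samples
\[
  [f\ast h](\psi_n),\qquad n=1,\ldots,L^2 .
\]
\end{thm}

The proof has two steps. The samples tell us how $f$ acts on polynomials
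of degree at most $K$, and such a polynomial can single out any one of
$2K$ points.

\subsection{From Samples to Moments}
\label{sub:moments}

For a polynomial $P(x,y,z)$, define the \emph{moment}
\[
  M_f(P)\bydef\sum_k\alpha_kP(\xi_k).
\]

\begin{prop}
\label{prop:moments}
For almost every choice of $\psi_1,\ldots,\psi_{L^2}$, each moment
$M_f(P)$ with $\deg P<L$ is a linear combination of the samples, with
coefficients that do not depend on $f$.
\end{prop}

\begin{proof}
List the harmonics with $\ell<L$ as $Y_1,\ldots,Y_N$, where $N=L^2$, and
let $\mY=[Y_i(\psi_n)]_{n,i}$. Then $\det\mY$ is a signed sum of the
products $\prod_nY_{\sigma(n)}(\psi_n)$ over all permutations $\sigma$.
These products are orthonormal on $(\Sph)^N$, so $\det\mY$ is not
identically zero. Being a trigonometric polynomial in the $2N$ angles, it
vanishes only on a set of measure zero.\footnote{A nonzero trigonometric
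polynomial in one variable has finitely many zeros per period. For several
variables, use induction and Fubini's theorem.}

Off this set, $\mY^{-1}$ maps the samples to the coefficients in
\eqref{eq:conv}, and a division gives $\wh f_\ell^m$ for $\ell<L$. By
Section~\ref{sub:poly} applied to $\overline P$, we can write
$P=\sum_{\ell<L,\,m}\gamma_\ell^m\overline{Y_\ell^m}$ on $\Sph$. Hence
$M_f(P)=\sum_{\ell<L,\,m}\gamma_\ell^m\wh f_\ell^m$.
\end{proof}

\subsection{Isolating a Dirac}
\label{sub:planes}

\begin{lem}
\label{lem:planes}
Let $S\subset\Sph$ have at most $2K$ points, and let
$\xi_0\in\Sph\setminus S$. Some polynomial of degree at most $K$ vanishes
on $S$ but not at $\xi_0$.
\end{lem}

\begin{proof}
Split $S$ into at most $K$ groups of one or two points. A line meets the
sphere at most twice, so $\xi_0$ is not on the line through any pair. Each
group therefore lies in a plane that misses $\xi_0$. Multiply the affine
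functions that define these planes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix sampling points for which Proposition~\ref{prop:moments} holds.
Suppose that $g\ne f$ is a sum of at most $K$ Diracs with the same samples
as $f$. Then $f-g$ has a weight $\beta\ne0$ at some point $\xi_0$, and its
other locations form a set $S$ of fewer than $2K$ points. Take $P$ from
Lemma~\ref{lem:planes}. Since $\deg P\le K<L$,
\[
  0=M_f(P)-M_g(P)=\beta P(\xi_0)\ne0,
\]
a contradiction.
\end{proof}

\subsection{Reconstruction by Stereographic Annihilation}
\label{sub:rec}

Theorem~\ref{thm:main} is now proved. We next compute the Diracs from the
moments. The argument does not use Lemma~\ref{lem:planes}, so it can also
replace Section~\ref{sub:planes} when a constructive proof is wanted.

Put $a=\cos(\theta/2)$ and $b=\sin(\theta/2)\,e^{\I\phi}$, taking $\phi=0$
at the poles, and let $a_k,b_k$ be their values at $\xi_k$. The ratio
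\[
  w=b/a=\tan(\theta/2)\,e^{\I\phi}
\]
is the stereographic coordinate, a bijection from $\Sph$ to
$\C\cup\{\infty\}$. The half-angle formulas give
\begin{equation}
  \label{eq:half}
  \begin{bmatrix}\bar aa&\bar ab\\ \bar ba&\bar bb\end{bmatrix}
  =\frac12
  \begin{bmatrix}1+z&x+\I y\\ x-\I y&1-z\end{bmatrix}.
\end{equation}
Let $v_q=a^{K-q}b^q$ for $0\le q\le K$. The function $\overline{v_p}\,v_q$
has $K$ conjugated and $K$ unconjugated factors. Pairing them off by
\eqref{eq:half} shows that it is a polynomial in $x,y,z$ of degree at most
$K$. By Proposition~\ref{prop:moments}, the samples thus give every entry
of the \emph{data matrix}
\begin{equation}
  \label{eq:data}
  \mDelta\bydef\big[M_f(\overline{v_p}\,v_q)\big]_{p,q=0}^K
  =\mV^H\mA\mV,
\end{equation}
where $\mV=[v_q(\xi_k)]_{k,q}\in\C^{K\times(K+1)}$ and
$\mA=\diag(\alpha_1,\ldots,\alpha_K)$.

\begin{prop}
\label{prop:filter}
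The nullspace of $\mDelta$ is spanned by the vector
$\vc=[c_0,\ldots,c_K]^\top$ defined by the polynomial identity
\begin{equation}
  \label{eq:filter}
  \sum_{q=0}^Kc_q\,s^{K-q}t^q=\prod_{k=1}^K(a_kt-b_ks).
\end{equation}
Moreover, $\mA=(\mV^\dagger)^H\mDelta\mV^\dagger$, where $\mV^\dagger$ is
the pseudoinverse of $\mV$.
\end{prop}

\begin{proof}
The matrix $\mV$ maps the coefficients of a homogeneous polynomial of
degree $K$ in $(s,t)$ to its values at the points $(a_k,b_k)$. The ratios
$b_k/a_k$ are distinct, so these values all vanish exactly when the
polynomial is a scalar multiple of \eqref{eq:filter}. Thus $\vc$ spans the
nullspace of $\mV$, and $\mV$ has rank $K$. It follows that $\mV^H\mA$ is
injective, so $\mDelta$ has the same nullspace as $\mV$. It also follows
that $\mV\mV^\dagger$ is the identity, which gives the formula for $\mA$.
\end{proof}

Setting $(s,t)=(1,w)$ in \eqref{eq:filter}, we see that the roots of
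$\sum_qc_qw^q$ are the stereographic coordinates of the Diracs. A Dirac at
the south pole appears as $c_K=0$, which we count as a root at infinity.
The steps are collected in Algorithm~\ref{alg:rec}.

An upper bound on the number of Diracs is enough. Suppose that $\mDelta$
is formed at size $K+1$ for a signal with only $K'\le K$ Diracs. Pad the
signal with zero weights at $K-K'$ further locations. Then $\mV$ still has
rank $K$, and so $\rank\mDelta=\rank\mA=K'$. We read off $K'$ and run the
algorithm with that value.

\begin{algorithm}[t]
\caption{Stereographic Annihilation}
\label{alg:rec}
\begin{algorithmic}[1]
\Require $L^2$ samples of $f\ast h$, number of Diracs $K<L$
\Ensure The parameters $(\alpha_k,\theta_k,\phi_k)_{k=1}^K$
\State Form $\mDelta$ in \eqref{eq:data} by
  Proposition~\ref{prop:moments}
\State $\vc\gets$ a nonzero solution of $\mDelta\vc=\bm{0}$
\State $(w_k)_{k=1}^K\gets$ roots of $\sum_qc_qw^q$ in
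  $\C\cup\{\infty\}$
\State $\theta_k\gets2\arctan|w_k|$, \ $\phi_k\gets\arg w_k$ ($0$ at the
  poles)
\State Form $\mV$; $(\alpha_k)_{k=1}^K\gets$ diagonal of
  $(\mV^\dagger)^H\mDelta\mV^\dagger$
\end{algorithmic}
\end{algorithm}

\subsection{Optimality and Relation to Prior Work}
\label{sub:eff}

Dokmani\'c and Lu ask for the smallest bandwidth that permits the recovery
of $K$ Diracs \cite[Section II-C]{DL}. For a guarantee that covers all
signals, the answer is $K+1$.

\begin{prop}
\label{prop:sharp}
If $L\le K$, then infinitely many sums of $K$ Diracs with unit weights
have the same convolution with $h$.
\end{prop}

\begin{proof}
Place the Diracs on the equator, at the azimuths $\tau+2\pi k/K$. By
\eqref{eq:Y} and \eqref{eq:model},
\[
  \wh f_\ell^m=Q_\ell^m(0)\,e^{-\I m\tau}\sum_{k=1}^Ke^{-2\pi\I mk/K}.
\]
This is zero for $0<|m|<K$, and it does not depend on $\tau$ for $m=0$.
Only $|m|<L\le K$ occurs in \eqref{eq:conv}, so $f\ast h$ does not depend
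on $\tau$.
\end{proof}

Our proof and that of \cite{DL} share the passage from samples to the
spectrum. After it, the proof in \cite{DL} has five more steps:
\begin{enumerate}
\item converting the spectrum into a triangular part of an
  $L\times(2L-1)$ matrix;
\item rotating at random, to make the colatitudes distinct and to clear
  the poles;
\item stacking Hankel blocks into an annihilating matrix $\mZ$, and
  counting its rows;
\item proving $\rank\mZ=K$ by a block factorization and a
  measure-theoretic induction over minors;
\item recovering the azimuths in a second stage.
\end{enumerate}
For the theorem, Lemma~\ref{lem:planes} replaces all five. For the
algorithm, \eqref{eq:data} and Proposition~\ref{prop:filter} do so.

There is also a difference in scope. Step 4 is carried out in \cite{DL}
for randomly placed Diracs, and its conclusion fails for some fixed
configurations, whatever the rotation (see the Appendix). In our proof the
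only exceptional event is $\det\mY=0$, which does not involve the signal.

\section{Applications}
\label{sec:app}

Two of the applications in \cite{DL} use the sampling theorem directly. We
note what changes in them, for noiseless data and kernels treated as
exactly bandlimited.

\subsection{Diffusion Sources}

Diffusion with constant $\kappa$ for a known time $t_0$ multiplies
$\wh f_\ell^m$ by $e^{-\ell(\ell+1)\kappa t_0}$, which is never zero. At
the bandwidth $L=7$ used in \cite{DL}, the $49$ samples determine any six
simultaneously released sources. The condition $L\ge K+\sqrt K$ allows
four.

\subsection{Sound Sources}

In the narrowband model of \cite{DL}, a spherical microphone array samples
a sum of Diracs with complex weights, convolved with a known Green's
function. If its response is nonzero in the band, the bandwidths $L=12$ and
$L=30$ used there accommodate $11$ and $29$ sources, in place of $9$ and
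$25$.

\section{Conclusion}
\label{sec:concl}

We derived the spherical FRI sampling theorem from the fact that no three
points of a sphere are collinear. The argument gives the optimal bandwidth
$K+1$, and one annihilating filter in the stereographic coordinate recovers
the signal at that bandwidth. All our statements concern exact data. The
matrix $\mV$ becomes ill-conditioned as two Diracs approach each other, and
we have not studied the behavior of Algorithm~\ref{alg:rec} in noise.

\appendix[The Block-Hankel Matrix for Diracs on a Circle]

This appendix supports the remark on scope in Section~\ref{sub:eff}; the
proofs above do not use it. The matrix $\mZ$ of \cite{DL} has columns
$i=0,\ldots,K$, and one row for each pair $(r,m)$ with $r\ge0$ and
$r+|m|<L-K$. Its entries are
\[
  \sum_{k=1}^K\alpha_k\,T_{rm}(\xi_k)\,(\cos\theta_k)^{K-i},
\]
where $T_{rm}=(\cos\theta)^r(\sin\theta)^{|m|}e^{-\I m\phi}$ is a
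polynomial in $x,y,z$ of degree less than $L-K$.

Suppose that the Diracs lie on one circle. Restricted to it, the $T_{rm}$
are trigonometric polynomials of degree less than $L-K$ in the angle along
the circle. Therefore
\[
  \rank\mZ\le2(L-K)-1,
\]
and the bound survives every rotation, since rotations map circles to
circles. For $K=4$ and $L=K+\sqrt K=6$, the matrix has five columns and
rank at most three. Its nullspace then does not determine the annihilating
filter.

\end{document}
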